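\documentclass[10pt]{iopart}

\newcommand{\rthz}{\ensuremath{/\sqrt{\mathrm{Hz}}}}
\newcommand{\eqr}[1]{Eqn.~\ref{#1}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title[]{Measuring random force noise for LISA free of force and torque actuation noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Actuation gain noise is the largest known part of the low frequency excess noise measured by the LISA Technology Package (LTP) aboard LISA Pathfinder. The free-fall mode tested in flight removed only the contribution of the control force, and its data gaps were corrected with a fitted noise model. This paper derives a measurement with neither limitation: its expected spectrum is exactly that of unactuated test masses observed without gaps. We also find, at every frequency, the lowest noise that an actuation-immune measurement can reach for given travel and authority, and we bound the noise of arbitrary actuation waveforms. For the flight parameters, a bias of 3.5--5~fm/s$^2$\rthz\ at 0.1~mHz is replaced by a calculated increase of about 1\% in statistical error.
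\end{abstract}

\section{Introduction}
The low frequency reach of the Laser Interferometer Space Antenna (LISA) depends on the random forces acting on its test masses (TM), and LTP was built to measure them. One spacecraft can follow only one of two TM, so their static differential acceleration $a$ must be balanced electrostatically. Bortoluzzi {\it et al} \cite{source} showed that, with the satellite coupling tuned out, the measured power spectral density (PSD) exceeds that of the differential random force per unit mass by
\begin{equation}
S_{inst} = \left(\omega^2-\omega_p^2\right)^2 S_n + 4a^2 S_{\Delta V/V}.
\label{old}
\end{equation}
Here $\omega_p^2$ is the stiffness, $S_n$ the interferometer noise and $S_{\Delta V/V}$ the relative noise of the actuation voltage. The projected limit was about 5~fm/s$^2$\rthz\ per TM at 1~mHz, set mainly by actuation.

In flight, LTP reached a differential noise of 1.74~fm/s$^2$\rthz\ above 2~mHz \cite{lpf18}, with a readout noise of 32~fm\rthz\ \cite{oms}. Actuation still mattered at lower frequencies. Gain noise contributed 3.5--5~fm/s$^2$\rthz\ at 0.1~mHz, or 20--40\% of the measured power \cite{act}. It is the largest known term in an excess that remains mostly unexplained \cite{depth}.

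The best existing remedy is the free-fall mode \cite{drift,ff}, in which short kicks replace the continuous force and the data taken during the kicks are dropped. As flown, it had two limitations. The torques about the $z$ axis (angle $\phi$), which use the same electrodes as the $x$ force, stayed on, so the actuation noise at 0.1~mHz was predicted to fall by only 20\% in amplitude \cite{ff}. The gaps also biased the spectrum. The bias was corrected by fitting a spectral model, leaving out the peaks at the kick harmonics \cite{ff} (see also Refs.~\cite{flights,russano}).

Kicking all degrees of freedom is mentioned in Refs.~\cite{flights,conklin}. Conklin \cite{conklin} also studied the trade between flight time and readout noise for a parabola fitted to each flight. These studies do not establish what the best kick sequence and analysis can achieve, or whether another waveform could do much better.

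This paper gives three results. The first is a spectral estimator from which the last term of \eqr{old} and its torque counterpart disappear exactly, with no gap bias and no noise model (\eqr{unbiased}). The second is the exact minimum noise of an actuation-immune measurement (\eqr{optimum}). The third is a lower bound for arbitrary waveforms and gain noise spectra (\eqr{universal}). All are analytical, and no data are analysed or simulated.

\section{LTP random force noise measurement without actuation bias}
Forces are given per unit mass. PSDs are one-sided, extended evenly to negative frequency, and refer to the difference between the two TM. We assume, as in Ref.~\cite{source}, that satellite coupling has been removed. The separation $\Delta x$ and its readout $z=\Delta x+n$ then obey
\begin{equation}
\fl
\Delta\ddot x+\omega_p^2\Delta x=a+g+A, \qquad
y\equiv\ddot z+\omega_p^2z-a=s+A, \qquad
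s\equiv g+\ddot n+\omega_p^2 n.
\label{model}
\end{equation}
The random force $g$ and the readout noise $n$ are stationary and uncorrelated, so $s$ has PSD
\begin{equation}
N(\omega)=S_g+\left(\omega^2-\omega_p^2\right)^2S_n .
\end{equation}
The term $A(t)$ is the entire effect of the actuation carriers on the eight $x$-facing electrodes. It includes the commanded force, gain errors, nonlinearity, actuation stiffness and leakage from the torques. We assume only that $A=0$ while the carriers are off.

Three coordinates use these electrodes: $x$ of TM2, and $\phi$ of each TM. All three are kicked within a common interval of length $\tau<T/2$, repeated with period $T=2\pi/\Omega$ and centred on $t=0$. Any feedback law may set the kick amplitudes, since \eqr{model} holds in closed loop.

Write $\av{\cdot}$ for the average over a period and $w_k$ for the Fourier coefficients of a periodic function $w$. Let $w$ vanish during the kicks, with $\av{w}=1$ and $\ddot w$ square integrable. Then $wy=ws$, whatever $A$ may be. The time-averaged PSD of this series is $N(\omega)+E(\omega)$, where
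\begin{equation}
E(\omega)=\sum_{k\neq0}|w_k|^2N(\omega-k\Omega).
\label{excess}
\end{equation}
This aliased power is the gap bias of the free-fall mode.

We remove it by using two weights with no harmonic in common. Let $b(t)$ be a $T$-periodic notch, with $0\le b\le1$ and $\ddot b$ square integrable, that equals 1 during the kicks and 0 for $T/4\le|t|\le T/2$. Define
\begin{equation}
\fl
w^{(1)}(t)=1-b(t)+b(t-T/2), \qquad
w^{(2)}(t)=\frac{1-b(t)-b(t-T/2)}{1-2\av{b}}.
\label{pair}
\end{equation}
Both have unit mean and vanish during the kicks. A shift by $T/2$ reverses the sign of $w^{(1)}-1$ and leaves $w^{(2)}$ unchanged. Therefore
\begin{equation}
\av{w^{(1)}(t+p)\,w^{(2)}(t+p')}=1 \qquad \mbox{for all } p,\,p'.
\label{flat}
\end{equation}
Take a smooth real spectral window $h$ of finite length, with $\int h^2=1$ and Fourier transform $H$. The estimator is the cross-spectrum
\begin{eqnarray}
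Y_j(t_0)=\int h(p)\,w^{(j)}(t_0+p)\,y(t_0+p)\,e^{-i\omega p}\,dp, \nonumber\\
\hat S(\omega)=2\,\mathrm{Re}\,\overline{Y_1Y_2^*},
\label{estimator}
\end{eqnarray}
where the bar averages the start time $t_0$ uniformly over a whole number of periods. Its properties are as follows.

\begin{itemize}
\item{\it Bias }
We may replace $y$ by $s$ in both $Y_j$. With $R$ the autocorrelation of $s$, the expectation of $\hat S$ is
\[
2\int\!\!\int h(p)h(p')\,\av{w^{(1)}(t+p)w^{(2)}(t+p')}\,R(p-p')\cos\omega(p-p')\,dp\,dp' .
\]
By \eqr{flat} the weights drop out, leaving
\begin{equation}
\mathrm{E}\,\hat S(\omega)=\int_{-\infty}^{\infty}N(\nu)\,|H(\omega-\nu)|^2\,\frac{d\nu}{2\pi}.
\label{unbiased}
\end{equation}
This is exactly the expected periodogram of unactuated TM observed without gaps. It holds for every spectrum $N$, every actuation error and every frequency, including the kick harmonics. Gaussianity is not needed. The same proof applies to sampled data with an even number of samples per period.

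\item{\it Statistical error }
Now let $s$ be Gaussian, let the window be long enough to resolve the spectra, and keep $\omega$ away from multiples of $\Omega/2$. The $Y_j$ are then circular complex Gaussian variables, with $2\mathrm{E}|Y_j|^2=N+E_j$ and $2\mathrm{E}\,Y_1Y_2^*=N$. Here $E_j$ is \eqr{excess} for $w^{(j)}$. The Gaussian fourth moment formula gives $2\,\mathrm{Re}\,Y_1Y_2^*$ the variance $[(N+E_1)(N+E_2)+N^2]/2$, compared with $N^2$ for unbroken data. The variance is thus multiplied by
\begin{equation}
V=\frac12\left[1+\left(1+\frac{E_1}{N}\right)\left(1+\frac{E_2}{N}\right)\right].
\label{variance}
\end{equation}

\item{\it Choice of notch }
Above 2~mHz the LTP spectrum is approximately Brownian noise plus white readout noise,
\begin{equation}
N_0(\nu)=S_B+S_x\nu^4, \qquad \omega_c\equiv(S_B/S_x)^{1/4}.
\end{equation}
Let $b$ fall from 1 to 0 on each side of the kick along a half cosine of duration $r=\pi/\omega_c$, with $\tau+2r\le T/2$. Then $T\av{b}=\tau+r$, $T\av{b^2}=\tau+3r/4$ and $T\av{\ddot b^2}=\omega_c^4r/4$. Hence $S_B\av{b^2}+S_x\av{\ddot b^2}=S_B\av{b}$. If $N=N_0$ at the sidebands, Parseval's theorem gives, for $\omega\to0$,
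\begin{equation}
E_1=2\av{b}S_B, \qquad E_2=\frac{2\av{b}}{1-2\av{b}}\,S_B .
\label{notch}
\end{equation}
The model $N_0$ is used here only to tune the variance. A wrong model cannot bias the estimate.
\end{itemize}

The zero frequency values hold throughout the band of interest. For real $w$,
\begin{equation}
\fl
\sum_k|w_k|^2N_0(\omega-k\Omega)=S_B\av{w^2}+S_x\left(\av{\ddot w^2}+6\omega^2\av{\dot w^2}+\omega^4\av{w^2}\right).
\end{equation}
Since $\av{\dot w^2}^2\le\av{w^2}\av{\ddot w^2}$, this exceeds its value at $\omega=0$ by a fraction of at most $3(\omega/\omega_c)^2+(\omega/\omega_c)^4$. For LTP that is less than 0.3\% up to 1~mHz.

Unbiased estimation with periodic gaps goes back to Jones \cite{jones} and Parzen \cite{parzen}, who divide the sample autocovariance by that of the mask (see also Ref.~\cite{gappy}). Correlating two differently aliased streams is the idea behind coprime sampling \cite{coprime}. The pair in \eqr{pair}, which we have not found elsewhere, makes the divisor identically one while tapering the gap edges against readout noise.

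\section{Characterizing the lowest noise allowed by the suspension}
The excess $E$ is the noise added to the reconstructed force time series, and it also sets the statistical cost of measuring $N$. We now minimize it over both the control and the analysis.

The nominal motion of each controlled coordinate obeys
\begin{equation}
\ddot q_i=a_i+u_i, \qquad |u_i|\le U_i, \qquad \max q_i-\min q_i\le L_i,
\label{limits}
\end{equation}
with static load $0<a_i<U_i$, command $u_i$, authority $U_i$ and travel $L_i$. Stiffness is neglected in this section, as $|\omega_p^2|T^2/8<0.01$ for LTP.

The command may have any period $P=2\pi/\Omega$, however long, and any finite number of kicks of any shape and spacing. Every linear $P$-periodic analysis with unit response at $\omega$ is equivalent, at that frequency, to a complex periodic weight with $\av{w}=1$. The lower bounds below hold whenever $N\ge N_0$. Statements that a value is attained assume $N=N_0$ at the sidebands $\omega-k\Omega$, $k\ne0$.

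\subsection*{Actuation-immune measurements}
Call an interval with all carriers off a flight. A measurement is immune to arbitrary $A$ exactly when $w$ vanishes outside the flights. Define
\begin{equation}
d_i=\frac{a_i}{U_i}, \qquad d=\max_i d_i, \qquad
\ell_*=\min_i\sqrt{\frac{8L_i(1-d_i)}{a_i}},
\end{equation}
and, for a flight of length $\ell$,
\begin{equation}
J_\omega(\ell)=\max_v\frac{\left|\int_0^\ell v\,e^{i\omega t}dt\right|^2}{\int_0^\ell\left(S_B|v|^2+S_x|\ddot v|^2\right)dt},
\label{J}
\end{equation}
where $v$ and $\dot v$ vanish at both ends. The maximizer solves $S_xv^{(4)}+S_Bv=e^{-i\omega t}$ with these end conditions, and for this solution $J_\omega=\int v\,e^{i\omega t}dt$. The smallest excess of any immune measurement is
\begin{equation}
E_{min}(\omega)=\left[(1-d)\max_{0<\ell\le\ell_*}\frac{J_\omega(\ell)}{\ell}\right]^{-1}-N_0(\omega),
\label{optimum}
\end{equation}
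and evenly spaced, simultaneous kicks attain it. The proof has four steps.

\begin{itemize}
\item{\it Authority }
Periodicity requires $\av{u_i}=-a_i$, so actuator $i$ is on for at least a fraction $d_i$ of the time. The flight lengths $\ell_j$ in one period therefore satisfy $\sum_j\ell_j\le(1-d)P$.

\item{\it Travel }
During a flight of length $\ell$, the velocity $\dot q_i$ grows by $a_i\ell$. Reversing time if necessary, the final velocity is at least $a_i\ell/2$. The second half of the flight then covers at least $a_i\ell^2/8$. Stopping afterwards takes at least a further $(a_i\ell/2)^2/[2(U_i-a_i)]$. These distances add to $a_i\ell^2/[8(1-d_i)]$, which cannot exceed $L_i$. Every flight thus has $\ell\le\ell_*$.

\item{\it Weighting }
Put $v=we^{-i\omega t}$. Finite readout noise requires $\ddot v$ to be square integrable, so $v$ and $\dot v$ vanish at the ends of each flight. Let $D_j$ be the denominator of \eqr{J} on flight $j$. Parseval's theorem gives $\sum_jD_j\le P(N_0+E)$. The condition $\av{w}=1$ and the Cauchy--Schwarz inequality give
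\[
P^2\le\Big(\sum_j\sqrt{J_\omega(\ell_j)D_j}\Big)^2\le P\,(N_0+E)\sum_jJ_\omega(\ell_j).
\]
By the first two steps, $\sum_jJ_\omega(\ell_j)\le(1-d)P\max_{\ell\le\ell_*}J_\omega(\ell)/\ell$. Hence $E\ge E_{min}$.

\item{\it Attainment }
Alternate flights of the maximizing length $\ell$ with kick intervals of length $\tau=\ell d/(1-d)$. In each kick interval, brake coordinate $i$ at full authority, hold it at rest, and launch it again at full authority. Braking and launching together take $\ell d_i/(1-d_i)\le\tau$, and the travel is $a_i\ell^2/[8(1-d_i)]\le L_i$. Using the maximizer of \eqr{J} on every flight turns the inequalities of the previous step into equalities.
\end{itemize}

At low frequency the optimum has a closed form. Rescaling \eqr{J} to the unit interval shows that $J_0(\ell)/\ell$ increases with $\ell$, so the best flight length is $\ell_*$. The equation for $v$ is that of a clamped beam on an elastic foundation \cite{hetenyi}. Put $\beta=\omega_c/\sqrt2$, $\kappa=(1+i)\beta$ and $c=\ell/2$, and measure $t$ from mid-flight. The solution is
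\begin{equation}
S_Bv(t)=1-\frac{\mathrm{Im}\left[\kappa\sinh\kappa c\,\cosh\kappa^*t\right]}{\mathrm{Im}\left[\kappa\sinh\kappa c\,\cosh\kappa^*c\right]}.
\end{equation}
Integrating gives $J_0=\ell\,\eta(\beta\ell)/S_B$, and so
\begin{equation}
\fl
E_{min}(0)=\frac{S_B}{(1-d)\,\eta(\beta\ell_*)}-S_B, \qquad
\eta(\zeta)=1-\frac2\zeta\,\frac{\cosh\zeta-\cos\zeta}{\sinh\zeta+\sin\zeta}.
\label{closed}
\end{equation}
When readout noise dominates, $\eta\to\zeta^4/180$ and the weighting reduces to the parabola fit of Ref.~\cite{conklin}. For one axis the limit is then $E_{min}=45a^2S_x/[4L^2(1-d)^3]$. With short kicks, this is the last term of \eqr{old} with $S^{1/2}_{\Delta V/V}$ replaced by $1.68\,S_x^{1/2}/L$. When Brownian noise dominates, $\eta\approx1-2/(\beta\ell)$, so each kick costs its own duration plus a time $2/\beta$.

The same optimum limits spectral estimation. Fix a cycle and adopt the conditions of \eqr{variance}. The immune Fourier amplitudes that mix $\omega$ with its sidebands form a complex Gaussian vector with covariance $\Sigma=C+N(\omega)ee^\dagger$. Here $e$ is the response to a unit signal at $\omega$, and $C$ does not involve $N(\omega)$. The Fisher information on $N(\omega)$ is $(e^\dagger\Sigma^{-1}e)^2$, and $1/(e^\dagger\Sigma^{-1}e)$ is the least noise of a combination with unit response. By the Cram\'er--Rao inequality, every unbiased immune estimator therefore has
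\begin{equation}
V\ge\left(1+E_{min}/N\right)^2 .
\label{CR}
\end{equation}

\subsection*{Arbitrary actuation waveforms}
A measurement could instead tolerate some gain noise, or track the gain with a dither and subtract its effect. To cover these options, consider one axis with any periodic command $u$ obeying \eqr{limits}. Once the command is subtracted, the data are $s+\epsilon u$. The gain error $\epsilon$ is stationary and uncorrelated with $s$, with PSD $S_\epsilon=4S_{\Delta V/V}$. We neglect the product of $\epsilon$ with the small feedback corrections to $u$. For a torque, $\epsilon$ is the gain mismatch between the driving electrodes, and angles are converted to lengths with the effective arm of Ref.~\cite{act}.

Any weight with $\av{w}=1$ now has the excess
\begin{equation}
E=\sum_{k\ne0}|w_k|^2N(\omega-k\Omega)+\sum_k|(wu)_k|^2S_\epsilon(\omega-k\Omega).
\end{equation}
For every command and every weight,
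\begin{equation}
\frac1E\le\frac1{a^2S_\epsilon(\omega)}+\frac1M ,
\label{universal}
\end{equation}
where $M$ may be taken as $M_1$ below. If the command is one-sided, meaning that it never pushes along the load ($-U\le u\le0$), we may take $M=\max(M_1,M_2,M_3)$. With $T_0=\sqrt{8L/a}$ and $\omega\ge0$,
\begin{eqnarray}
M_1=\frac{4a^2S_x}{L^2\left[1+(\omega/\omega_c)^{4/3}\right]^3}, \qquad
M_2=\frac{d}{1-d}\,S_B, \nonumber\\
M_3=\frac{2S_B}{T_0\left[\beta\coth(\pi/2)+\sqrt2\,\omega\right]}.
\end{eqnarray}

To prove this, note that $u_0=-a$ and $w_0=1$ imply $a=\sum_{k\ne0}w_ku_{-k}-(wu)_0$. The Cauchy--Schwarz inequality then gives
\begin{equation}
a^2\le E\left[\frac1{S_\epsilon(\omega)}+Q\right], \qquad
Q=\sum_{k\ne0}\frac{|u_k|^2}{N_0(\omega-k\Omega)}.
\end{equation}
It remains to show that $Q\le a^2/M_j$ in each case.

\begin{itemize}
\item{\it Travel and readout noise }
H\"older's inequality applied to $|\nu|\le|\omega-\nu|+\omega$ gives
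\[
S_x\nu^4\le\left[1+(\omega/\omega_c)^{4/3}\right]^3N_0(\omega-\nu).
\]
For $k\ne0$ we have $|u_k|=(k\Omega)^2|q_k|$. Also, $\sum_{k\ne0}|q_k|^2$ is the variance of $q$, which is at most $L^2/4$. Hence $Q\le a^2/M_1$.

\item{\it Authority and Brownian noise }
A one-sided command has $\av{|u|}=a$ and $\av{u^2}\le Ua$. Thus $\sum_{k\ne0}|u_k|^2\le a(U-a)$, and $N_0\ge S_B$ gives $Q\le a^2/M_2$.

\item{\it Travel and both noise sources }
The function $1/N_0$ is the Fourier transform of
\[
K(t)=\frac{\beta}{2S_B}\,e^{-\beta|t|}\left(\cos\beta t+\sin\beta|t|\right).
\]
It satisfies $\int|K|\le\sqrt2/S_B$ and $\int|\dot K|=\beta\coth(\pi/2)/S_B$. Put $G=K\cos\omega t$. Since $|u_k|=|u_{-k}|$ and $G*\ddot q$ has zero mean,
\[
Q=\av{\ddot q\,(G*\ddot q)}=\av{u\,(\dot G*\dot q)}\le a\,\max|\dot q|\int|\dot G| .
\]
A one-sided command has $\ddot q\le a$. Reaching a velocity $\dot q>0$, or stopping from $\dot q<0$, then takes a distance of at least $\dot q^2/(2a)$. Hence $|\dot q|\le\sqrt{2aL}=aT_0/2$. Combining this with $\int|\dot G|\le\int|\dot K|+\omega\int|K|$ gives $Q\le a^2/M_3$.
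\end{itemize}

For one-sided commands, the bound is tight to within a fixed factor at low frequency. The trial function $v=t^2(\ell-t)^2$ in \eqr{J} gives $1/\eta\le10/7+180/\zeta^4$. For $\zeta\ge7$, \eqr{closed} gives $1/\eta-1\le2.01/(\zeta-2.01)\le3/\zeta$. Together these show that $1/\eta-1\le180/\zeta^4+3/\zeta$ for all $\zeta>0$. Inserting $\ell_*^2=(1-d)T_0^2$ into \eqr{closed}, we find for $\omega\to0$ and $d\le0.1$
\begin{equation}
E_{min}\le\frac{45\,M_1}{16(1-d)^3}+M_2+\frac{3\coth(\pi/2)\,M_3}{2(1-d)^{3/2}}\le7M .
\end{equation}
\eqr{universal} then implies
\begin{equation}
E\ge\frac18\min\left(a^2S_\epsilon,\;E_{min}\right).
\label{eight}
\end{equation}
The two quantities in the minimum are attained by continuous actuation and by the optimal kicks. In this regime, no one-sided waveform beats the better of the two by as much as a factor 3 in amplitude, whatever the gain noise spectrum. For two-sided commands we have proved only the bound with $M_1$.

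\section{Projected performance for LTP}
For the design values of Ref.~\cite{source}, \eqr{unbiased} leaves only the interferometer term of \eqr{old}. A readout noise of 72~pm\rthz\ at 1~mHz corresponds, with stiffness neglected, to 2.0~fm/s$^2$\rthz\ per TM for uncorrelated forces. The instrumental bias thus drops from about 5~fm/s$^2$\rthz\ to below the LISA goal of 3~fm/s$^2$\rthz. This requires an authority greater than $2a$, and the longer averaging given by \eqr{variance}.

For the instrument as flown we take $S_B^{1/2}=1.74$~fm/s$^2$\rthz\ and $S_x^{1/2}=32$~fm\rthz, which give $\omega_c=0.233$~s$^{-1}$ and $r=13.5$~s. The largest loads were about 20~pm/s$^2$ and 1.1~nrad/s$^2$, and the nominal authorities were 1100~pm/s$^2$ and 15~nrad/s$^2$ \cite{ff}. The torque therefore sets $d=0.073$. We add the 2~s guard intervals used in flight on each side of a kick, and evaluate \eqr{closed} with $d=\tau/T$ and $\ell_*=T-\tau$. The figures of Ref.~\cite{act} imply $N\approx(12\mbox{--}16)\,S_B$ at 0.1~mHz once gain noise is removed. Table~\ref{tab} gives the results for the flown period and for a shorter one.

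\begin{table}
\caption{\label{tab}Calculated low frequency performance with simultaneous force and torque kicks. The actuation and gap bias of $\hat S$ is zero in both cases.}
\begin{center}
\begin{tabular}{lcc}
\hline
Period $T$ & 350~s & 100~s\\
Discarded interval $\tau$ & 30~s & 12~s\\
Travel in $x$, at most & 310~nm & 25~nm\\
Travel in $\phi$, at most & 17~$\mu$rad & 1.4~$\mu$rad\\
Added time series noise $E_{min}^{1/2}$ (fm/s$^2$\rthz) & 0.64 & 0.98\\
Variance factor $V$ for $N=12S_B$ & 1.02 & 1.07\\
Variance factor $V$ for $N=S_B$ & 1.33 & 2.04\\
Lower limit on $V$ for $N=S_B$ (\eqr{CR}) & 1.29 & 1.74\\
\hline
\end{tabular}
\end{center}
\end{table}

With $T=350$~s, the noise added to the time series at 0.1~mHz is 0.64~fm/s$^2$\rthz. It compares with 3.5--5 under continuous control, and with roughly 3--4 predicted when only the force is kicked. There is little room for further gain. If the TM1 torque alone contributes at least 2~fm/s$^2$\rthz\ when applied continuously, \eqr{universal} shows that no one-sided waveform with this authority gets below 0.47~fm/s$^2$\rthz. Even for a flat spectrum, the variance of $\hat S$ is within 3\% of the Cram\'er--Rao limit for this cycle.

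The projections rest on the following conditions.
\begin{itemize}
\item{\it Switching }
Transients must die out within the guard intervals. This has been exercised in flight for the force only.

\item{\it Periodic motion }
The motion must not modulate the noise, for example through readout nonlinearity or tilt-to-length coupling. In flight, the $x$ travel was limited to tens of nm, partly because larger motion affected the readout \cite{ff}. The 100~s cycle stays within that range. The effect of the angular motion would need testing.

\item{\it Other disturbances }
Cross-talk from the $y$ and $z$ electrodes, and in-band voltage noise acting on the TM charge, remain part of $g$. As in Ref.~\cite{source}, forces common to both TM are not measured.
\end{itemize}

\section{Conclusions}
Actuation noise need not bias the measurement of random forces for LISA. With simultaneous kicks, the two-weight cross-spectrum has exactly the expectation that unactuated test masses would give. \eqr{optimum} is the least noise that an immune measurement must add, and evenly spaced kicks reach it. For the flight parameters, the method removes 20--40\% of the power measured at 0.1~mHz, at a cost of about 1\% in statistical error. This would isolate the unexplained forces, although LISA will still need its own control torques.

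Simultaneous torque kicks have not been flown, and they would require a new flight or pendulum experiment. The estimator itself can be applied to the free-fall data already recorded. There the torque noise remains in the spectrum, but the fitted gap correction is no longer needed.

\section*{References}
\begin{thebibliography}{99}
\bibitem{source} Bortoluzzi D {\it et al} 2004 Measuring random force noise for LISA aboard the LISA Pathfinder mission, arXiv:gr-qc/0402020
\bibitem{lpf18} Armano M {\it et al} 2018 {\it Phys. Rev. Lett.} {\bf 120} 061101
\bibitem{oms} Armano M {\it et al} 2021 {\it Phys. Rev. Lett.} {\bf 126} 131103
\bibitem{act} Armano M {\it et al} 2024 {\it Phys. Rev.} D {\bf 109} 102009, arXiv:2401.00884
\bibitem{depth} Armano M {\it et al} 2024 In-depth analysis of LISA Pathfinder performance results, arXiv:2405.05207
\bibitem{drift} Grynagier A, Fichter W and Vitale S 2009 {\it Class. Quantum Grav.} {\bf 26} 094007
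\bibitem{ff} Armano M {\it et al} 2019 {\it Phys. Rev. Lett.} {\bf 123} 111101, arXiv:1908.11584
\bibitem{flights} Armano M {\it et al} 2014 Free-flight experiments in LISA Pathfinder, arXiv:1412.8384
\bibitem{russano} Russano G {\it et al} 2018 {\it Class. Quantum Grav.} {\bf 35} 035017
\bibitem{conklin} Conklin J W 2014 Drift mode accelerometry for spaceborne gravity measurements, arXiv:1402.6772
\bibitem{jones} Jones R H 1962 {\it Ann. Math. Statist.} {\bf 33} 455
\bibitem{parzen} Parzen E 1963 {\it Sankhy\=a} A {\bf 25} 383
\bibitem{gappy} Damaschke N, K\"uhn V and Nobach H 2023 arXiv:2304.13997
\bibitem{coprime} Vaidyanathan P P and Pal P 2011 {\it IEEE Trans. Signal Process.} {\bf 59} 573
\bibitem{hetenyi} Het\'enyi M 1946 {\it Beams on Elastic Foundation} (Ann Arbor: University of Michigan Press)
\end{thebibliography}

\end{document}
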